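\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\def\endpf{\hfill$\blacksquare$\bigskip}

\begin{document}
\title{A short proof that subgraph counts in sets of one size force quasi-randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a graph with at least one edge and let $0<\alpha<1$. Yuster proved that an $n$-vertex graph is $p$-quasi-random as soon as each set of $\lfloor\alpha n\rfloor$ vertices spans about as many copies of $H$ as it would in $G(n,p)$. We give a short, self-contained proof. It does not assume the theorem of Simonovits and S\'os, which follows from it, and it uses neither the regularity lemma nor graph limits. The main step is to pick one extremal pair of sets and move a single vertex in each copy of $H$.
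\end{abstract}

\section{Introduction}

A large graph is quasi-random if its edges are spread as evenly as those of the random graph $G(n,p)$. Following the work of Thomason \cite{Th}, Chung, Graham, and Wilson \cite{CGW} showed that this notion has many equivalent descriptions. Some of them are phrased in terms of subgraph counts, and these are our concern here.

Fix $0<p<1$, and let $(G_n)$ be a sequence of graphs in which $G_n$ has $n$ vertices. A {\em homomorphism} from $H$ to $G_n$ is a map of vertex sets that sends edges to edges, and a {\em labeled copy} of $H$ is an injective homomorphism. For $U\subseteq V(G_n)$, let $H[U]$ count the labeled copies of $H$ inside $U$, and let $e(U)$ count the edges inside $U$. All error terms are uniform over the sets and functions involved.

\begin{theo}[Chung, Graham, and Wilson \cite{CGW}]
The following properties of $(G_n)$ are equivalent.
\begin{itemize}
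\item[${\cal P}_1$:] $G_n$ has $\frac12pn^2+o(n^2)$ edges and $p^4n^4+o(n^4)$ labeled $4$-cycles.
\item[${\cal P}_2$:] $e(U)=\frac12p|U|^2+o(n^2)$ for every $U$.
\item[${\cal P}_3$:] $e(U)=\frac12p|U|^2+o(n^2)$ for every $U$ of size $\lfloor n/2\rfloor$.
\end{itemize}
\end{theo}

A property is called {\em quasi-random} if it is equivalent to ${\cal P}_2$. The $4$-cycle in ${\cal P}_1$ cannot be replaced by an arbitrary graph; the triangle already fails. Simonovits and S\'os found that every graph with an edge will do if its copies are counted in all subsets.

\begin{definition}[${\cal P}_H$]
Let $H$ have $h$ vertices and $r$ edges. The sequence $(G_n)$ has property ${\cal P}_H$ if $H[U]=p^r|U|^h+o(n^h)$ for every $U\subseteq V(G_n)$.
\end{definition}

\begin{theo}[Simonovits and S\'os \cite{SS}]
\label{t-ss}
If $H$ has an edge, then ${\cal P}_H$ is quasi-random.
\end{theo}

The original proof rests on the regularity lemma. Dellamonica and R\"odl \cite{DR} gave another proof and an extension to hypergraphs. Conlon, Fox, and Sudakov \cite{CFS} avoided the regularity lemma and obtained a polynomial dependence between the two error terms. They iterate a density increment, and they also use the fact that every graph has a large subset that is regular with itself. Reiher and Schacht \cite{RS} and He \cite{He} worked under the stronger hypothesis that each vertex of $H$ may be confined to a set of its own. Recently Yue \cite{Yue} showed that the dependence in Theorem \ref{t-ss} is linear, by an argument that takes the qualitative theorem as an input.

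In view of ${\cal P}_3$, one may hope that sets of a single size are enough.

\begin{definition}[${\cal P}_{H,\alpha}$]
Let $0<\alpha<1$. The sequence $(G_n)$ has property ${\cal P}_{H,\alpha}$ if $H[U]=p^r|U|^h+o(n^h)$ for every $U\subseteq V(G_n)$ of size $\lfloor\alpha n\rfloor$.
\end{definition}

Shapira \cite{Sh} confirmed this for $\alpha=1/(h+1)$, and Yuster \cite{Yu} for every $\alpha$. It is Yuster's theorem that we prove.

\begin{theo}[Yuster \cite{Yu}]
\label{t-main}
If $H$ has an edge and $0<\alpha<1$, then ${\cal P}_{H,\alpha}$ is quasi-random.
\end{theo}

Yuster derives ${\cal P}_H$ from ${\cal P}_{H,\alpha}$ by inverting a Vandermonde system, and then applies Theorem \ref{t-ss}. Janson \cite{Ja} proves both theorems through graph limits. He uses the compactness of the space of graphons, Lebesgue differentiation, and an additional argument to remove null sets.

The proof below is finite and uses none of the theorems above. Its idea is to compare the copies of $H$ having one vertex in a set $A$ and the rest in a set $B$ with those having one vertex in $A'$ and the rest in $B$, where $|A'|=|A|$. If $A$ is uniformly denser towards $B$ than $A'$ is, then the first count is larger. This is so whichever vertex of $H$ is singled out, and {\em whatever the graph looks like inside $B$}. We therefore never have to regularize $B$ or determine its density. One maximization supplies the required sets.

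Several ingredients are borrowed. Reading off mixed counts as coefficients of a polynomial is in the spirit of \cite{Sh,Yu,CFS}, and vertex weights and homogeneity are used for polarization in \cite{Yue}. Maximizing density times a small power of size is a known way to find one regular pair; it goes back to Koml\'os (see \cite{KS}, and compare \cite{PRR}). The passage from upper to lower density bounds by taking complements appears in \cite{CFS}, which is the closest earlier work. Monotonicity of the count in the edge densities is used in \cite{Ja,CFS}, and degrees of two vertices are compared in the clique case of \cite{CFS} and in \cite{He}. What appears to be new is to regularize the {\em difference} of two neighborhoods, so that the edges inside $B$ need no analysis.

\section{Proof of the main result}

Fix $H$, with $h$ vertices and $r\ge1$ edges, and fix $\alpha$. Deleting an isolated vertex of $H$ divides $H[U]$ by $|U|-h+1$, and so does not affect ${\cal P}_{H,\alpha}$. We may thus assume that $H$ has no isolated vertices.

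Write $G=G_n$ and $V=V(G)$. Let $a(x,y)$ be $1$ if $xy$ is an edge of $G$ and $0$ otherwise. For sets $A,B\subseteq V$, which may overlap, put $e(A,B)=\sum_{x\in A,\,y\in B}a(x,y)$. Let $N_v(A,B)$ be the number of homomorphisms from $H$ to $G$ that send the vertex $v$ into $A$ and all other vertices into $B$, and put
$$
N(A,B)=\sum_{v\in V(H)}N_v(A,B).
$$
We first show that ${\cal P}_{H,\alpha}$ determines $N(A,B)$, and then that these numbers control the edges.

\begin{lemma}
\label{l-count}
If $(G_n)$ has property ${\cal P}_{H,\alpha}$, then $N(A,B)=hp^r|A||B|^{h-1}+o(n^h)$ for all $A,B\subseteq V$.
\end{lemma}
{\bf Proof:}\,
For $f:V\to[0,1]$ define
$$
D(f)=\sum_{\phi:V(H)\to V}\Big(\prod_{uv\in E(H)}a(\phi(u),\phi(v))-p^r\Big)\prod_{v\in V(H)}f(\phi(v)).
$$
Only $O(n^{h-1})$ maps $\phi$ are not injective, so the hypothesis says that $D(1_U)=o(n^h)$ when $|U|=\lfloor\alpha n\rfloor$.

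Suppose that $f$ has mean $\alpha$. Form $U$ by taking each vertex $x$ independently with probability $f(x)$. Then $D(f)={\rm E}[D(1_U)]+O(n^{h-1})$, since the terms with $\phi$ injective agree. The expected distance of $|U|$ from $\lfloor\alpha n\rfloor$ is $O(\sqrt n)$, and adding or deleting a vertex changes $D(1_U)$ by at most $hn^{h-1}$. Hence $D(f)=o(n^h)$. The same holds if $f$ has any mean $\lambda\ge\alpha$, because $D(f)=(\lambda/\alpha)^hD(\alpha f/\lambda)$.

In particular, $D(\alpha+s1_A+t1_B)=o(n^h)$ uniformly for $0\le s,t\le(1-\alpha)/2$. This is a polynomial in $s,t$ of degree at most $h$. All norms on the space of such polynomials are equivalent, so each of its coefficients is $o(n^h)$. The coefficient of $st^{h-1}$ is $N(A,B)-hp^r|A||B|^{h-1}$.
\endpf

\begin{lemma}
\label{l-move}
Put $\gamma=p^r/(4r)$ and $c=\gamma/(h-1)$. Suppose that
$$
\big|N(A,B)-hp^r|A||B|^{h-1}\big|\le\eta n^h\qquad\mbox{for all }A,B\subseteq V.
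$$
Then $e(X,Y)-e(X',Y)\le(3\eta/p^r)^c\,n^2$ for all $X,X',Y\subseteq V$ with $|X|=|X'|$.
\end{lemma}
{\bf Proof:}\,
Take a permutation $x\mapsto x'$ of $V$ that carries $X$ onto $X'$, and write $A'$ for the image of a set $A$. Put
$$
z(x,y)=a(x,y)-a(x',y),\qquad z(S,T)=\sum_{x\in S,\,y\in T}z(x,y).
$$
We have to bound $z(X,Y)$, which we may assume is positive. Choose nonempty $A,B\subseteq V$ maximizing $z(A,B)/(|A||B|)^{1-\gamma}$. Let $m=|A||B|$ and $d=z(A,B)/m$, so that $0<d\le1$. By maximality and the weighted AM--GM inequality, all $S,T\subseteq V$ satisfy
\begin{equation}
\label{e-upper}
z(S,T)\le d\,m^\gamma(|S||T|)^{1-\gamma}\le d\,(|S||T|+\gamma m).
\end{equation}
If $S\subseteq A$ and $T\subseteq B$, then $z(S,T)=dm-z(A\setminus S,B)-z(S,B\setminus T)$. Applying (\ref{e-upper}) to the last two terms gives
\begin{equation}
\label{e-lower}
z(S,T)\ge d\,(|S||T|-2\gamma m)\qquad\mbox{for all }S\subseteq A,\ T\subseteq B.
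\end{equation}

Now fix a vertex $v$ of $H$, with neighbors $u_1,\ldots,u_k$, where $k\ge1$. In the following sums $x$ runs over $A$, $\psi$ runs over the homomorphisms from $H-v$ to $G$ with image in $B$, and $y_i$ stands for $\psi(u_i)$. Telescoping gives
$$
N_v(A,B)-N_v(A',B)=\sum_{x,\psi}\Big(\prod_{i=1}^ka(x,y_i)-\prod_{i=1}^ka(x',y_i)\Big)=\sum_{i=1}^k\sum_{x,\psi}z(x,y_i)\,w_i,
$$
where
$$
w_i=\prod_{j<i}a(x',y_j)\prod_{j>i}a(x,y_j)\in\{0,1\}.
$$
Fix $i$, and fix the values of $\psi$ away from $u_i$ in one of the $|B|^{h-2}$ possible ways. The condition $w_i=1$ does not involve $y_i$, and the condition that $\psi$ be a homomorphism does not involve $x$. So the pairs $(x,y_i)\in A\times B$ meeting both conditions form a product $S\times T$, to which (\ref{e-lower}) applies. Summing over the fixed values, we get
$$
\sum_{x,\psi}z(x,y_i)\,w_i\ge d\,\Big(\sum_{x,\psi}w_i-2\gamma|A||B|^{h-1}\Big).
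$$
Since $\sum_iw_i\ge w_1\ge\prod_ja(x,y_j)$, summing over $i$ yields
$$
N_v(A,B)-N_v(A',B)\ge d\,\big(N_v(A,B)-2k\gamma|A||B|^{h-1}\big).
$$
The degrees of $H$ add up to $2r$, and $4r\gamma=p^r$, so summing over $v$ yields
\begin{equation}
\label{e-move}
N(A,B)-N(A',B)\ge d\,\big(N(A,B)-p^r|A||B|^{h-1}\big).
\end{equation}

By hypothesis the left side of (\ref{e-move}) is at most $2\eta n^h$. As $h\ge2$ and $d\le1$, the right side is at least $dp^r|A||B|^{h-1}-\eta n^h$. Put $\mu=m/n^2$. Since $|A||B|^{h-1}\ge\mu^{h-1}n^h$, we obtain $d\mu^{h-1}\le3\eta/p^r$. Finally, the first inequality in (\ref{e-upper}), together with $d\le d^c$, gives
$$
z(X,Y)/n^2\le d\mu^\gamma\le(d\mu^{h-1})^c\le(3\eta/p^r)^c,
$$
which is the claimed bound.
\endpf

\noindent
{\bf Proof of Theorem \ref{t-main}:}\,
We use the standard counting lemma (see \cite[Section 10.5]{Lo}): for $q=q(n)\in[0,1]$,
\begin{equation}
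\label{e-edges}
e(S,T)=q|S||T|+o(n^2)\quad\mbox{for all }S,T
\end{equation}
implies
\begin{equation}
\label{e-copies}
H[U]=q^r|U|^h+o(n^h)\quad\mbox{for all }U.
\end{equation}
To verify it, replace the factors of $\sum_{\phi:V(H)\to U}\prod_{uv\in E(H)}a(\phi(u),\phi(v))$ by $q$, one edge at a time. Once $\phi$ is fixed away from the ends of the current edge, the change is a power of $q$ times $q|S||T|-e(S,T)$ for some $S,T$. Each of the $r$ steps therefore costs $o(n^h)$.

Assume ${\cal P}_{H,\alpha}$. By Lemmas \ref{l-count} and \ref{l-move} and the symmetry between $X$ and $X'$, we have $e(X,Y)=e(X',Y)+o(n^2)$ whenever $|X|=|X'|$. Averaging over $X'$ gives $e(X,Y)=\frac{|X|}{n}e(V,Y)+o(n^2)$ for all $X,Y$. Applying this also to $e(Y,V)=e(V,Y)$, we obtain (\ref{e-edges}) with $q=e(V,V)/n^2$. Comparing (\ref{e-copies}) with ${\cal P}_{H,\alpha}$ shows that $q\to p$. Now (\ref{e-edges}) with $S=T=U$ is ${\cal P}_2$.

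Conversely, assume ${\cal P}_2$. The identity
$$
e(S,T)=e(S\cup T)+e(S\cap T)-e(S\setminus T)-e(T\setminus S)
$$
gives (\ref{e-edges}) with $q=p$. Then (\ref{e-copies}) is ${\cal P}_H$, which includes ${\cal P}_{H,\alpha}$.
\endpf

We have shown that ${\cal P}_{H,\alpha}\Rightarrow{\cal P}_2\Rightarrow{\cal P}_H\Rightarrow{\cal P}_{H,\alpha}$, so Theorem \ref{t-ss} is proved as well. The argument is effective: an error of $\delta n^h$ in ${\cal P}_{H,\alpha}$, with $\delta\le1$, gives $\eta=O(\delta+n^{-1/2})$, and hence an error of $O(\eta^cn^2)$ in ${\cal P}_2$, with constants depending on $H$, $p$ and $\alpha$. This dependence is polynomial, as in \cite{CFS}, but weaker than the linear one in \cite{Yue}.

\end{document}
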